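# Two Relations for the Mapping Class Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo presented the mapping class group of a compact oriented surface on the set of all Dehn twists, using the commutation, braid, lantern and chain relations. We show that in every genus other than one, two relations are enough: the lantern relation and one relation on the one-holed torus. Among presentations supported on the four-holed sphere and the one-holed torus, neither the number of relations nor their lengths can be lowered. In genus at least two we also give a presentation with a single relation. It lies on the three-holed torus, and no smaller surface carries such a relation.

## §1. Introduction

Throughout, $\Sigma=\Sigma_{g,n}$ is a compact connected oriented surface, $g$ is its genus and $n$ is the number of its boundary circles. Its mapping class group, with the boundary fixed pointwise, is $\mathcal M=\mathcal M(\Sigma)$.

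Starting from [HT], [Ha] and [Wa], Gervais [Ge1] presented $\mathcal M$ on the set of all Dehn twists. Luo [Lu] reduced the relations to four families supported on $\Sigma_{1,1}$ and $\Sigma_{0,4}$. Other economical forms are known. With nonseparating twists as generators, the commutation and braid relations can be completed by one lantern and one chain relation ([Ge1, Theorem B], recently used in [KSV]). They can also be completed by star relations on $\Sigma_{1,3}$ [Ge2], or by relations among fundamental elements of Artin groups [Ma], [LP]. All of these presentations assume the commutation and braid relations. Our aim is to obtain them as consequences, and to reach the least possible number of families.

We keep Luo's notation. A *curve* is an isotopy class of simple loops that are not null homotopic, and $\mathcal S(\Sigma)$ is the set of curves. The twist along $\alpha$ is $T_\alpha\in\mathcal M$, and $D_\alpha$ is an abstract generator standing for it. When a null homotopic loop occurs in a formula, its letter is deleted; this is relation (I) of [Lu].

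We write $\alpha\perp\beta$ when the geometric intersection number is 1, and $\alpha\perp_0\beta$ when it is 2 and the algebraic intersection number is 0. In both cases $\partial(\alpha,\beta)$ is the boundary of a regular neighborhood of $\alpha\cup\beta$, and $\alpha\beta$ is the curve obtained by resolving the crossings from $\alpha$ to $\beta$. We recall from [Lu] that $T_\alpha(\beta)=\alpha(\alpha\beta)$ if $\alpha\perp_0\beta$, and that

$$T_\alpha(\beta)=\gamma,\qquad \beta\gamma=\alpha,\qquad \gamma\alpha=\beta\qquad\text{if }\alpha\perp\beta\text{ and }\gamma=\alpha\beta. \tag{1}$$

**Theorem** (Luo). *The group $\mathcal M(\Sigma)$ is presented by the generators $D_\alpha$, $\alpha\in\mathcal S(\Sigma)$, and the relations*

(II) $D_\alpha D_\beta=D_\beta D_\alpha$ *for disjoint* $\alpha,\beta$;

(III) $D_{\alpha\beta}=D_\alpha D_\beta D_\alpha^{-1}$ *for* $\alpha\perp\beta$;

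(IV) $D_\alpha D_\beta D_{\alpha\beta}=D_{\partial(\alpha,\beta)}$ *for* $\alpha\perp_0\beta$, *the right side being the product of the four boundary twists;*

(V) $(D_\alpha D_\beta D_\alpha)^4=D_{\partial(\alpha,\beta)}$ *for* $\alpha\perp\beta$.

To count relations we must say what one relation is. A *relation on* a compact connected oriented surface $F$ with boundary is a single equation between words in the $D_\alpha$, $\alpha\in\mathcal S(F)$, that is true in $\mathcal M(F)$. Its *instances* in $\Sigma$ are its images under all orientation preserving embeddings $F\to\Sigma$. As with the stars of [Ge2], boundary circles of $F$ may bound discs in $\Sigma$. A set of relations *defines* $\mathcal M(\Sigma)$ if its instances present $\mathcal M(\Sigma)$ on the generators $D_\alpha$. In this sense Luo's theorem uses four relations. When (IV) is regarded as a relation on $\Sigma_{0,4}$, we fix any one order of the boundary twists.

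Consider the following relation on $\Sigma_{1,1}$, where $\alpha\perp\beta$:

$$(D_\alpha D_\beta)^5\,D_\beta D_{\alpha\beta}=D_{\partial(\alpha,\beta)}. \tag{T}$$

**Theorem 1.** *If $g\neq1$, the two relations* (IV) *and* (T) *define $\mathcal M(\Sigma)$.*

*If $g\ge2$, one also obtains a presentation using essential subsurfaces only. It suffices to impose* (T) *for all $\alpha\perp\beta$, and* (IV) *for all $\alpha\perp_0\beta$ with the boundary twists taken in every order.*

Next take three parallel curves $\alpha_1,\alpha_2,\alpha_3$ on a torus and a curve $\beta$ meeting each once. Remove a disc disjoint from $\beta$ from each of the three annuli between the $\alpha_i$. The result is $\Sigma_{1,3}$, with boundary curves $\epsilon_1,\epsilon_2,\epsilon_3$. Put $X_i=D_{\alpha_i}D_\beta$ and consider

$$X_1X_2X_3X_1X_2\,D_\beta D_{\alpha_3\beta}=D_{\epsilon_1}D_{\epsilon_2}D_{\epsilon_3}. \tag{S}$$

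**Theorem 2.** *If $g\ge2$, the single relation* (S) *defines $\mathcal M(\Sigma)$.*

Relation (IV) has 7 letters, (T) has 13, and $\chi(\Sigma_{1,3})=-3$. The next result shows that these numbers are optimal.

**Theorem 3.** *Let $\mathcal R$ be a set of relations that defines both $\mathcal M(\Sigma_{2,0})$ and $\mathcal M(\Sigma_{3,0})$.*

(a) *If every member of $\mathcal R$ is on $\Sigma_{0,4}$ or $\Sigma_{1,1}$, then $\mathcal R$ contains a relation on $\Sigma_{0,4}$ with at least 7 letters and a relation on $\Sigma_{1,1}$ with at least 13 letters.*

(b) *If $\mathcal R$ consists of one relation, on a surface $F$, then $F$ has positive genus and $\chi(F)\le-3$.*

*Remarks.* 1. As identities in $\mathcal M$, (T) and (S) are not new. One use of (III) on the last two letters of the left side turns (T) into the chain relation $(D_\alpha D_\beta)^6=D_{\partial(\alpha,\beta)}$. It turns (S) into a form of Gervais' star relation; see (9) below. The change matters: sending $D_\alpha$ to the action of $T_\alpha^{-1}$ on $H_1(\Sigma)$ respects (II), (IV) and (V), but not (III).

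2. Luo observed that $\mathcal M$ can be reconstructed from the modular structure of $\mathcal S(\Sigma)$ together with disjointness. For $g\ge2$, the second part of Theorem 1 uses only relations indexed by the pairs $\alpha\perp\beta$ and $\alpha\perp_0\beta$.

3. Theorems 1 and 2 are false in genus one, as shown at the end of §4. The first part of Theorem 1 does hold in every genus if orientation reversing embeddings, which invert the twists, are also admitted. We do not know whether some other single relation on $\Sigma_{1,1}$ can replace (T) in genus one without them.

## §2. Proof of Theorem 1

Until the last step of this section, $g\ge2$. We use three standard facts. For the first two see [FM, §1.3 and Chapter 4], and for the third see [LP, Proposition 2.10 and Corollary 2.11].

(F1) The group $\mathcal M$ is transitive on ordered pairs $\alpha\perp\beta$. It is also transitive on ordered pairs of disjoint curves whose union does not separate.

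(F2) Any two nonseparating curves are joined by a sequence $\xi_0\perp\xi_1\perp\dots\perp\xi_k$.

(F3) There is a set $\mathcal H$ of nonseparating curves whose twists, together with the boundary twists, generate $\mathcal M$. Any two curves of $\mathcal H$ meet at most once, and no three meet pairwise.

Let $G$ be a group presented on the $D_\alpha$ by an $\mathcal M$-invariant set of relations that are true in $\mathcal M$. There is a homomorphism $G\to\mathcal M$, $u\mapsto\bar u$, sending $D_\alpha$ to $T_\alpha$. Also $\mathcal M$ acts on $G$ by automorphisms, through $f\cdot D_\alpha=D_{f(\alpha)}$. Our proofs compare this action with conjugation. The two are known to agree when all conjugation relations are imposed (compare [Ge1], [No]). The first lemma needs only (III).

**Lemma 1.** *Suppose that* (III) *holds in $G$ and that the $D_\alpha$ with $\alpha$ nonseparating generate $G$. Then $uvu^{-1}=\bar u\cdot v$ for all $u,v\in G$. In particular* (II) *holds in $G$.*

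PROOF. For nonseparating $\alpha$, let $K_\alpha$ be the subgroup of those $v$ with $D_\alpha vD_\alpha^{-1}=T_\alpha\cdot v$. By (III) it contains $D_\beta$ whenever $\beta\perp\alpha$.

Let $\eta$ be nonseparating and disjoint from $\alpha$. Choose $\beta$ with $\beta\perp\alpha$ and $\beta\perp\eta$; this is possible whether or not $\alpha\cup\eta$ separates. Then $\eta\beta=T_\eta(\beta)\perp\alpha$. By (1) and (III), $D_\eta=D_\beta D_{\eta\beta}D_\beta^{-1}\in K_\alpha$.

Hence $G_0=\langle D_\xi:\xi\in\mathcal H\rangle$ lies in $K_\alpha$ for each $\alpha\in\mathcal H$, and $T_\alpha\cdot G_0=G_0$. Boundary twists act trivially on $G$, so $G_0$ is $\mathcal M$-invariant by (F3). It therefore contains every nonseparating generator, and $G_0=G$. Thus the formula holds for all $v$ and for all $u$ in a generating set. $\square$

For the rest of the section, $G$ is the group presented in the second part of Theorem 1.

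A *chain* is a sequence of curves in which consecutive terms meet once and the other pairs are disjoint. Call a chain $(\alpha,\beta,\eta)$ *good* if its regular neighborhood $N\cong\Sigma_{1,2}$ has connected complement. By (F1), each pair $\alpha\perp\beta$ extends to a chain $(\alpha,\beta,\eta,\zeta)$. Both $(\alpha,\beta,\eta)$ and $(\beta,\eta,\zeta)$ are then good, because the omitted curve joins the two boundary circles outside the neighborhood.

Let $(\alpha,\beta,\eta)$ be a good chain, with $\partial N=\epsilon_1\cup\epsilon_2$. Put $\delta=\partial(\beta,\eta)$. Cutting $N$ along $\eta$ gives a four-holed sphere with boundary $\eta,\eta,\epsilon_1,\epsilon_2$, in which $\delta\perp_0\alpha$. With $\alpha'=\delta\alpha$, relation (IV) reads

$$D_\delta D_\alpha D_{\alpha'}=D_\eta^2D_{\epsilon_1}D_{\epsilon_2}. \tag{2}$$

Since $\delta$ misses $\beta$, the curve $\alpha'$ meets $\beta$ once. Like $\alpha$, it separates $\epsilon_1$ from $\epsilon_2$ in the four-holed sphere. So $(\alpha',\beta,\eta)$ is a good chain with the same $N$ and $\delta$. Repeating the construction gives $\alpha''=\delta\alpha'=T_\delta(\alpha)$.

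**Lemma 2.** *The following hold in $G$.*

(a) *If two disjoint curves have nonseparating union, their generators commute.*

(b) *If $\alpha\perp\beta$, then $D_{\partial(\alpha,\beta)}$ commutes with $D_\alpha$ and $D_\beta$.*

(c) *For a good chain $(\alpha,\beta,\eta)$ and $\delta=\partial(\beta,\eta)$, we have $D_\delta D_\alpha D_\delta^{-1}=T_\delta\cdot D_\alpha$.*

PROOF. The right side of (2) may be taken in any order, so $D_\eta$ commutes with $D_{\epsilon_1}$. As $\eta\cup\epsilon_1$ does not separate, (F1) gives (a).

By (a), $D_\eta$ commutes with every letter of (2) other than $D_\delta$, and hence with $D_\delta$. Now (F1) gives (b).

For (c) we follow Luo's derivation of his relation (III'). Let $P$ be the right side of (2). It commutes with $D_\alpha$ and $D_{\alpha'}$ by (a), and hence with $D_\delta$. Applying (2) to $\alpha$ and to $\alpha'$ gives
$$D_\alpha D_{\alpha'}=D_{\alpha'}D_{\alpha''}=D_\delta^{-1}P.$$
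Therefore $D_{\alpha''}=(D_\alpha D_{\alpha'})^{-1}D_\alpha(D_\alpha D_{\alpha'})=D_\delta D_\alpha D_\delta^{-1}$. $\square$

For $\alpha\perp\beta$ and $\gamma=\alpha\beta$, we abbreviate $D_\alpha,D_\beta,D_\gamma,D_{\partial(\alpha,\beta)}$ to $A,B,C,Z$. Define
$$e(\alpha,\beta)=Z(AB)^{-6}.$$
We must show that this element is trivial. We say that $u$ *inverts* $v$ if $uvu^{-1}=v^{-1}$.

**Lemma 3.** *Let $\alpha\perp\beta$ and $e=e(\alpha,\beta)$. Then*

(a) $BC=ABe$ *and* $CA=ABe^{-4}$;

(b) $e^7=1$, *both $A$ and $B$ invert $e$, and* $e\in\langle A,B\rangle$;

(c) $T_\alpha\cdot e=e^3$;

(d) $Z=(A^2B)^4$.

PROOF. Put $X=AB$. By Lemma 2(b), $e$ commutes with $X$. By (1), relation (T) for the pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$ says
$$(AB)^5BC=(BC)^5CA=(CA)^5AB=Z=X^6e.$$
These give in turn $BC=Xe$, $CA=Xe^{-4}$ and $X=Xe^{21}$. This proves (a) and shows that $e^{21}=1$.

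Put $m=BCA=BXe^{-4}$ and $h=m^2=(BC)(AB)(CA)$. Then

$$h=(BXe^{-4})^2=X^3e^{-3}. \tag{3}$$

So $h$ commutes with $m$, $X$ and $e$, and therefore with $B$ and $A$.

Exchanging $\alpha$ and $\beta$ replaces $X$ and $e$ by $A^{-1}XA$ and $A^{-1}eA$. Thus (3) for $(\beta,\alpha)$ becomes
$$(Xe^{-4}A)^2=A^{-1}hA=m^2.$$
On the other hand $Xe^{-4}A\,m=X^3e^{-8}=e^{-5}m^2$, so $Xe^{-4}A=e^{-5}m$. Hence $(e^{-5}m)^2=m^2$, which means that $m$ inverts $e^5$. Since $e^{21}=1$, it inverts $e$. So do $B=me^4X^{-1}$ and $A=XB^{-1}$.

The element $e^7=Zh^{-2}$ commutes with $A$ and is inverted by $A$. So $e^{14}=1$, and then $e^7=1$. Also $e(\beta,\alpha)=A^{-1}eA=e^{-1}$. It follows that $e^2=(AB)^{-6}(BA)^6$, so $e=(e^2)^4\in\langle A,B\rangle$. This proves (b).

For (c),
$$T_\alpha\cdot e=e(\alpha,\gamma)=e(\gamma,\alpha)^{-1}=\big(Z(Xe^{-4})^{-6}\big)^{-1}=e^{-25}=e^3.$$

For (d), work in $\langle A,B,Z\rangle$, which contains $C$ and has $\langle e\rangle$ as a normal subgroup. Modulo $\langle e\rangle$ we have $ABA=BCA=BAB$, and hence $(A^2B)^4=X^6=Z$. So $(A^2B)^4Z^{-1}$ lies in $\langle e\rangle$. This element commutes with $A^2B$, which inverts $e$. As $e^7=1$, it is trivial. $\square$

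To remove $e$ we have to leave the one-holed torus.

**Lemma 4.** *Let $(\alpha,\beta,\eta)$ be a good chain and $e=e(\alpha,\beta)$. Then $D_\eta^2$ commutes with $e$, and $T_\eta^2\cdot e=e^2$.*

PROOF. Consider the automorphism $\tau(u)=B\,(T_\beta^{-1}\cdot u)\,B^{-1}$ of $G$. If $\xi\perp\beta$, then $T_\beta^{-1}(\xi)=\xi\beta$ by (1). So Lemma 3(a),(b) give
$$\tau(D_\xi)=BD_{\xi\beta}B^{-1}=D_\xi\,e(\xi,\beta)^{-1},\qquad \tau(D_\xi^2)=D_\xi^2.$$
By Lemma 2(a),(b), $\tau$ also fixes $D_\delta$, $D_{\epsilon_1}$ and $D_{\epsilon_2}$.

Write $A'=D_{\alpha'}$ and $e'=e(\alpha',\beta)$. Applying $\tau$ to (2) gives $Ae^{-1}A'e'^{-1}=AA'$. Since $A'$ inverts $e'$, this says $e'=e$. The same argument for the chain $(\alpha',\beta,\eta)$ gives
$$T_\delta\cdot e=e(\alpha'',\beta)=e.$$

By Lemma 2(b),(c), conjugation by $D_\delta$ agrees with the action of $T_\delta$ on $\langle A,B\rangle$, which contains $e$. So $D_\delta$ commutes with $e$. The product $AA'$ commutes with $e$ because each factor inverts it. The $D_{\epsilon_i}$ commute with $A$ and $B$, and hence with $e$. By (2), $D_\eta^2$ commutes with $e$.

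Now read (2) in $\mathcal M$. The twists $T_\delta$ and $T_{\epsilon_i}$ fix $e$. By Lemma 3(c), each of $T_\alpha$ and $T_{\alpha'}$ cubes $e=e'$. So $T_\eta^2\cdot e=e^9=e^2$. $\square$

We can now prove the second part of Theorem 1. Extend $\alpha\perp\beta$ to a chain $(\alpha,\beta,\eta,\zeta)$, and put $e=e(\alpha,\beta)$ and $\theta=\partial(\eta,\zeta)$. By Lemma 3(d),
$$D_\theta=(D_\eta^2D_\zeta)^4.$$
Both $T_\zeta$ and conjugation by $D_\zeta$ fix $A$ and $B$, and hence $e$. So by Lemma 4,

$$D_\theta\,e\,D_\theta^{-1}=e,\qquad T_\theta\cdot e=e^{16}=e^2. \tag{4}$$

These two automorphisms both fix $A$, since $\theta$ misses $\alpha$ and $D_\eta,D_\zeta$ commute with $A$. They agree on $B$ by Lemma 2(c), applied to the chain $(\beta,\eta,\zeta)$. Hence they agree on $e$, and (4) forces $e=1$.

Lemma 3(a) now gives $AB=BC=CA$. This yields (III) and $ABA=BAB$, so that $Z=(AB)^6=(ABA)^4$, which is (V).

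Next let $\sigma$ be a separating curve. If one side of $\sigma$ has genus at least 2, choose a four-holed sphere in that side with $\sigma$ as a boundary circle and with connected complement in that side. Otherwise both sides have genus 1. In that case choose in each side a pair of pants adjacent to $\sigma$ with connected complement in that side, and take their union. In either case we get a lantern relation in which $\sigma$ occurs once and the other six curves are nonseparating. So the nonseparating generators generate $G$. Lemma 1 gives (II), and Luo's theorem gives $G\cong\mathcal M$.

It remains to prove the first part, where the order in (IV) is fixed and $g$ may be 0. We check that the instances of (IV) imply (II). Label the holes of $\Sigma_{0,4}$ so that $\alpha$ separates holes 1, 2 from holes 3, 4. Whatever the fixed order is, let $i,j$ be the holes whose letters come last on the right side of (IV). Filling hole $i$, or filling hole $j$, gives a pair of pants.

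Given a pair of pants in $\Sigma$, we may assign its three boundary circles to the unfilled holes in any way. Use the same assignment on the two holes other than $i,j$ in both fillings. The two instances then have the same right side. On the left side, the curve enclosing $i,j$ has the same image in both. The images of the other two curves are interchanged.

Let $U,V,W$ be the letters of the boundary circles of the pants, in any order. If the curve enclosing $i,j$ is $\alpha$ or $\alpha\beta$, we obtain $UV=VU$ at once. If it is $\beta$, we obtain $UWV=VWU$. In that case the common right side is $UVW$, so $UWV=UVW$ and again two arbitrary boundary letters commute.

Any two disjoint curves are boundary circles of a pair of pants, namely a neighborhood of their union with a connecting arc. So (II) holds, and the order in (IV) no longer matters. For $g\ge2$ the first part now follows from the second. For $g=0$ it follows from Luo's theorem, since there are no pairs $\alpha\perp\beta$. This proves Theorem 1.

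## §3. Proof of Theorem 2

Let $g\ge2$, and let $G$ now be the group presented by the instances of (S).

The nonseparating generators generate $G$. Indeed, suppose a separating curve $\sigma$ has a side of genus at least 2. Then $\Sigma_{1,3}$ embeds in that side with $\epsilon_1=\sigma$ and with $\epsilon_2,\epsilon_3$ nonseparating, and (S) expresses $D_\sigma$ as required. Otherwise both sides have genus 1. Then $\sigma$ cobounds a two-holed torus with a loop that is null homotopic or has a side of genus 2, and we use (S) with one hole filled.

For $\alpha\perp\beta$, with $A,B,C,Z$ as before, put
$$r(\alpha,\beta)=(AB)^{-1}BC.$$
The left side of (S) is $(X_1X_2X_3)^2\,r(\alpha_3,\beta)$. Filling two holes gives

$$(AB)^6\,r(\alpha,\beta)=Z. \tag{5}$$

**Lemma 5.** *The element $r(\alpha,\beta)$ does not depend on the pair $\alpha\perp\beta$.*

PROOF. Let $(\alpha,\beta,\eta)$ be any chain. Let $E,E'$ be the letters of the boundary circles of its neighborhood, and put $x=D_\alpha B$ and $y=D_\eta B$.

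By filling one hole of $\Sigma_{1,3}$ we can send $(\alpha_1,\alpha_2,\alpha_3)$ to any nonconstant triple with entries $\alpha,\eta$. The hyperelliptic involution of the neighborhood preserves $\alpha,\beta,\eta$ and exchanges the boundary circles, so we can always arrange that the right side of the instance is $EE'$. Thus

$$(xyy)^2r(\eta,\beta)=(xxy)^2r(\eta,\beta)=EE'=(yxx)^2r(\alpha,\beta)=(yyx)^2r(\alpha,\beta). \tag{6}$$

Cancellation in the first and last equalities gives $yyxy=xyxx$ and $xxyx=yxyy$. Therefore
$$(xxy)^2=(xxyx)xy=yx(yyxy)=yx\,xyxx=(yxx)^2.$$
By (6),

$$r(\alpha,\beta)=r(\eta,\beta)\quad\text{for every chain }(\alpha,\beta,\eta). \tag{7}$$

Next place $\alpha,\beta$ in a subsurface $\Sigma_{2,1}$. View it as the double cover of a disc branched at the points $1,\dots,5$ of the real axis, with $\alpha$ over $[1,2]$ and $\beta$ over $[2,3]$. Consider four arcs: $[1,2]$, then $[3,4]$, then the lower semicircle from 2 to 5, then the upper semicircle from 1 to 3.

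Consecutive arcs are disjoint, and each meets $[2,3]$ in one endpoint only. So the curves over two consecutive arcs form a chain with $\beta$ in the middle. The last curve is $T_\beta^{\pm1}(\alpha)$. By (7), $T_\beta$ fixes $r(\alpha,\beta)$.

In the same way $T_\alpha$ fixes $r(\beta,\alpha)$. It also fixes $A$ and $Z$. By (5) for $(\beta,\alpha)$ it fixes $(BA)^6$. It therefore fixes $(AB)^6=A(BA)^6A^{-1}$, and by (5) it fixes $r(\alpha,\beta)$. Since $T_\alpha T_\beta T_\alpha$ exchanges $\alpha$ and $\beta$, we also get $r(\alpha,\beta)=r(\beta,\alpha)$.

Finally choose $\alpha\perp\beta$ in $\mathcal H$, and let $\eta$ be another curve of $\mathcal H$. Either $\eta$ misses both curves, or it meets exactly one of them once. In the latter case $r(\alpha,\beta)$ equals $r(\eta,\beta)$ or $r(\eta,\alpha)$, by (7). In each case $T_\eta$ fixes $r(\alpha,\beta)$. By (F3) all of $\mathcal M$ fixes it, and (F1) finishes the proof. $\square$

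Write $r$ for this element, and $u^v$ for $v^{-1}uv$.

**Lemma 6.** *We have $r=1$.*

PROOF. By (1) and Lemma 5,

$$BC=ABr,\qquad CA=BCr,\qquad AB=CAr. \tag{8}$$

So $r^3=1$, and $BAB=BCAr=ABrAr=ABA\,r^Ar$. Exchanging $\alpha$ and $\beta$ gives $ABA=BAB\,r^Br$. Hence
$$r^Ar\,r^Br=1.$$
The same equation for $(\alpha,\gamma)$ shows that $r^B=r^C$. Here $(\beta,\gamma)$ can be any pair with $\beta\perp\gamma$. So by (F2), all nonseparating generators conjugate $r_0=r$ to the same element $r_1$, and $(r_1r)^2=1$.

Suppose that $k\ge1$ and that all nonseparating generators conjugate $r_{k-1}$ to $r_k$. Conjugating $r_{k-1}$ by $AB=CAr$ gives $r_k^B=(r_k^A)^r$. By symmetry $r_k^A=(r_k^B)^r$. So $r_k^A$ commutes with $r^2$, hence with $r$, and $r_k^A=r_k^B$. By (F2), all nonseparating generators conjugate $r_k$ to one element $r_{k+1}$, which commutes with $r$. This defines $r_k$ for every $k$.

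For a good chain, the instances used in (6) equate a product of twelve nonseparating generators with a product of two. So $r_{12}=r_2$, and therefore $r_{11}=r_1$. Thus $r_1$ commutes with $r$. Then $(r_1r)^3=1=(r_1r)^2$, so $r_1=r^{-1}$.

Every nonseparating generator therefore inverts $r$. The subgroup $\langle r\rangle$ is normal and $\mathcal M$-invariant. By (8), $G/\langle r\rangle$ satisfies (III), and so it satisfies (II) by Lemma 1.

Choose a nonseparating curve $\zeta$ disjoint from $\alpha\cup\beta$. The commutator $[A,D_\zeta]$ lies in $\langle r\rangle$, so $\mathcal M$ fixes it. A mapping class exchanging $\alpha$ and $\zeta$, which exists by (F1), sends it to its inverse. As $r^3=1$, the commutator is trivial. Likewise $D_\zeta$ commutes with $B$ and $C$, and so with $r$. It also inverts $r$, so $r=1$. $\square$

By (8), relation (III) and the relation $ABA=BAB$ hold in $G$. By Lemma 1, so does (II).

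In any instance of (S), write $A_i=D_{\alpha_i}$. Using $BA_iB=A_iBA_i$ for $i=2$ and for $i=3$, we get
$$X_1X_2X_3=A_1A_2BA_2A_3B=A_1BA_2A_3BA_3.$$
Multiply these two expressions and use $BA_1B=A_1BA_1$. The result is

$$(X_1X_2X_3)^2=A_3^{-1}(A_1A_2A_3B)^3A_3. \tag{9}$$

Since $A_3$ commutes with the $D_{\epsilon_i}$, every instance of the star relation
$$(A_1A_2A_3B)^3=D_{\epsilon_1}D_{\epsilon_2}D_{\epsilon_3}$$
holds in $G$.

Gervais [Ge2, Theorem 1] proves that for $g\ge1$ and $n\ge0$, the group $\mathcal M$ has a presentation on finitely many twists whose relations are of the following kinds: equality of the twists along isotopic loops, commutation for disjoint curves, $ABA=BAB$ for curves meeting once, and instances of the star relation. All of these hold in $G$. So there is a homomorphism $s:\mathcal M\to G$ that sends each of his generators $T_\xi$ to $D_\xi$ and satisfies $\overline{s(f)}=f$.

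The image of $s$ contains $D_\beta$ for some nonseparating $\beta$. By Lemma 1 it contains $s(f)D_\beta s(f)^{-1}=D_{f(\beta)}$ for every $f$. So $s$ is onto, and $G\cong\mathcal M$. This proves Theorem 2.

## §4. Proof of Theorem 3, and Genus One

A *weight* is a function $\phi$ from $\mathcal S(\Sigma)$ to an abelian group, extended by 0 on null homotopic loops. If $\mathcal R$ defines $\mathcal M(\Sigma)$ and $D_\alpha\mapsto\phi(\alpha)$ respects its instances, then $\phi$ induces a homomorphism on $\mathcal M(\Sigma)$. The abelianization of $\mathcal M(\Sigma_{3,0})$ is trivial, and that of $\mathcal M(\Sigma_{2,0})$ is $\mathbb Z/10$ [FM, §5.1]. So each of the following weights must violate an instance of some member of $\mathcal R$.

- On $\Sigma_{3,0}$, let $\phi_1(\alpha)\in\mathbb Z$ be the square of the algebraic intersection number of $\alpha$ with a fixed nonseparating curve.
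- On $\Sigma_{3,0}$, let $\phi_2(\alpha)\in\mathbb Z/2$ be 1 for nonseparating $\alpha$ and 0 otherwise.
- On $\Sigma_{2,0}$, let $\phi_3(\alpha)\in\mathbb Z$ be 1 for nonseparating curves and 2 for separating curves.

By Luo's theorem for $F$, a weight respects the instances of all relations on $F$ once it respects those of the relations (III), (IV), (V) on $F$.

The weight $\phi_1$ respects all relations on planar surfaces. Only (IV) occurs there. Up to sign, its boundary curves have homology classes $u,v,w,u+v+w$, and its interior curves have classes $u+v,v+w,u+w$. The square of a linear form has the same sum on both lists.

The weight $\phi_2$ respects all relations on $\Sigma_{1,1}$ and $\Sigma_{1,2}$. This is clear for (III) and (V). Every lantern in $\Sigma_{1,2}$ is the complement of a nonseparating curve, so its letters are as in (2). Four of them are nonseparating, $\delta$ is separating, and $\phi_2(\epsilon_1)=\phi_2(\epsilon_2)$ because these loops are homologous.

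So a single defining relation lies neither on a planar surface nor on $\Sigma_{1,1}$ or $\Sigma_{1,2}$. This proves (b).

For (a), record the exponent sum of a relator over each $\mathcal M(F)$-orbit of curves. By Luo's theorem, this vector is a multiple of $(1,1,1,-1,-1,-1,-1)$ on $\Sigma_{0,4}$, and a multiple of $(12,-1)$ on $\Sigma_{1,1}$. It therefore vanishes for a relation with fewer than 7, respectively 13, letters. Every $\mathcal M$-invariant weight respects the instances of such a relation.

If $\mathcal R$ had no relation on $\Sigma_{0,4}$ with at least 7 letters, then $\phi_2$ would respect all of $\mathcal R$, which is impossible.

The weight $\phi_3$ respects every instance of (IV) in $\Sigma_{2,0}$. If a boundary loop is null homotopic, the two sides contain the same letters. Otherwise the complement of the sphere is two annuli, and the equation reads $2+1+1=4$. So if $\mathcal R$ had no relation on $\Sigma_{1,1}$ with at least 13 letters, then $\phi_3$ would respect all of $\mathcal R$. This proves Theorem 3.

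We end by verifying Remark 3. The curves of the closed torus are the vertices of the Farey tessellation, whose triangles are the triples $(\alpha,\beta,\alpha\beta)$. Consider functions $f$ from the curves to $\mathbb Z/7$ such that
$$f(\alpha\beta)-f(\beta)=2\big(f(\beta)-f(\alpha)\big)\quad\text{for all }\alpha\perp\beta.$$
Since $1+2+4=0$ and $2^3=1$ in $\mathbb Z/7$, the three conditions on one triangle are equivalent. The dual graph of the tessellation is a tree, so $f$ can be prescribed arbitrarily on one edge. Choose it nonconstant.

Send $D_\xi$ to the reflection $x\mapsto2f(\xi)-x$ of $\mathbb Z/7$, and put $d=f(\beta)-f(\alpha)$. Then $(AB)^5BC$ is translation by $-14d=0$, so (T) holds. In the closed torus every instance of (S) is an instance of (T). Every instance of (IV) involves at most one curve and is freely trivial. But (III) requires $3d=-d$, and so fails when $d\ne0$. Capping off the boundary gives the same conclusion for every $\Sigma_{1,n}$.

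If orientation reversing embeddings are admitted, a reflection exchanging $\alpha$ and $\beta$ turns (T) into $CA(AB)^5=Z$. Relation (II) follows from (IV) as in §2. Comparing with (T) then gives $BC=CA$ for every pair, and hence $CA=AB$ by (1). So (III) and (V) hold, and Luo's theorem applies in every genus.
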